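\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1.2in,bottom=1.4in,left=1.4in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\tr}{tr}

\title[Ergodicity of normal subgroups of $\Mod(\Sigma_g)$]
{Ergodicity of normal subgroups of the mapping class groups
on $\SU_2$ character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  March\'e and Wolff showed that, in genus $g\geqslant 2$, almost every
  orbit of a non-central normal subgroup of the mapping class group is
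  dense in the character variety $X(\pi_1\Sigma_g,\SU_2)$. We give a
  short proof by averaging, which also shows that the action is ergodic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed, connected, oriented surface of genus
$g\geqslant 2$. Its mapping class group $\Mod(\Sigma_g)$ preserves a
natural finite measure on the character variety
$X(\pi_1\Sigma_g,\SU_2)$, and this action is ergodic by a theorem of
Goldman~\cite{Goldman97}.

The problem of finding which subgroups inherit this property goes back
to~\cite{Goldman06}. Funar and March\'e~\cite{FunarMarche} showed that
the group generated by the separating Dehn twists does.
Bouilly~\cite{Bouilly} treated the Torelli group in genus at least~$3$,
for general compact target groups. March\'e and
Wolff~\cite{MarcheWolff} then considered an arbitrary non-central normal
subgroup, and proved that its action is {\em almost minimal}, meaning
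that the points with dense orbit form a set of full measure.

This note gives a simpler proof of their theorem, with a stronger
conclusion.

\begin{theorem}\label{thm:main}
  Let $g\geqslant 2$, and let $\Gamma$ be a normal subgroup of
  $\Mod(\Sigma_g)$ which is not contained in the centre. Then $\Gamma$
  acts ergodically on $X(\pi_1\Sigma_g,\SU_2)$. In particular, almost
  every $\Gamma$-orbit is dense.
\end{theorem}

To our knowledge, ergodicity had not been established in this generality.

Our starting point is taken from~\cite{MarcheWolff}, which builds on an
idea of Bouilly. Some $\varphi\in\Gamma$ sends a non-separating curve
$\gamma$ to a different curve $\delta$, and the Dehn twists
$\tau_\gamma$ and $\tau_\delta$ then agree modulo $\Gamma$. Each of them
rotates the points of the character variety along circles. March\'e and
Wolff reduce their theorem to Goldman's by approximating $\tau_\gamma x$
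with points of the form $\tau_\gamma^n\tau_\delta^{-n}x$. When the curves
cross, $\tau_\delta^{-n}$ perturbs the angle by which $\tau_\gamma$
rotates, and this error is multiplied by $n$. They control it with a
Taylor expansion and the metric Diophantine theorems of Khinchin and of
Hardy and Littlewood. To apply these theorems, they show that the two
angles define a generic submersion, using action-angle coordinates and a
result of Charles and March\'e~\cite{CharlesMarche} on Poisson brackets.

We avoid all these steps by never composing the two twists. The points
$\tau_\gamma^nx$ and $\tau_\delta^nx$ lie in the same $\Gamma$-orbit, and
each turns by a fixed angle on a fixed circle, whether or not the curves
cross. So there is no error to control. If the two angles satisfy no
rational relation, the pair equidistributes in the product of the
circles, and an average over $n$ shows that $\Gamma$-invariant functions
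are $\tau_\gamma$-invariant. This is Lemma~\ref{lem:key}, which may be
read as an instance of Furstenberg's disjointness~\cite{Furstenberg} for
two rotations. Each rational relation is ruled out by looking at one
hyperbolic metric. As in~\cite{MarcheWolff}, we conclude with Goldman's
theorem for the full group.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Notation and background}\label{sec:background}
By a {\em curve} we mean the isotopy class of an unoriented,
non-separating simple closed curve. The same letter denotes a
corresponding element of $\pi_1\Sigma_g$. The Dehn twists along curves
satisfy $\varphi\tau_\gamma\varphi^{-1}=\tau_{\varphi(\gamma)}$, are all
conjugate, and generate $\Mod(\Sigma_g)$;
see~\cite[Chapters~3 and~4]{FarbMargalit}.

Write $X=\Hom(\pi_1\Sigma_g,\SU_2)/\SU_2$. This is a compact metrizable
space, on which $\Mod(\Sigma_g)$ acts by
$\varphi[\rho]=[\rho\circ\varphi_*^{-1}]$. The irreducible
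representations form a dense open subset $X^{\rm irr}$, which is a real
analytic symplectic manifold. Its symplectic volume defines a finite
invariant measure on $X$, of full support;
see~\cite{Goldman84,GoldmanXia}. We denote by $\|\cdot\|$ the norm of
$L^1(X)$. Goldman's theorem~\cite{Goldman97} says that the
$\Mod(\Sigma_g)$-invariant elements of $L^1(X)$ are the constants.

The algebraic variety $\Hom(\pi_1\Sigma_g,\SL_2(\C))$ is
irreducible~\cite{RBC}. This has the following standard consequence.
\begin{itemize}
  \item[$(*)$] {\em If a polynomial in the trace functions is non-zero
  at some representation into $\SL_2(\C)$, then it is non-zero almost
  everywhere on $X$.}
\end{itemize}
Indeed, the product of commutators $\SU_2^{2g}\to\SU_2$ is a submersion
at each irreducible representation~\cite{Goldman84}. Near such a point,
the complex variety is therefore smooth, and is the complexification of
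$\Hom(\pi_1\Sigma_g,\SU_2)$. By irreducibility the polynomial vanishes on
no non-empty open subset of the complex variety, hence on no non-empty
open subset of $X^{\rm irr}$. As it is analytic, its zero set has measure
zero.

Finally, for a curve $\gamma$ and $x=[\rho]\in X$, we define the angle
$\theta_\gamma(x)\in[0,\frac12]$ by
$\tr\rho(\gamma)=2\cos(2\pi\theta_\gamma(x))$.

\subsection{Equidistribution}
Call two real numbers $\alpha,\beta$ {\em independent} if
$p\alpha+q\beta\notin\Z$ for all $(p,q)\in\Z^2\smallsetminus\{(0,0)\}$.
In that case, by Weyl's theorem~\cite{Weyl}, every continuous function
$w$ on $(\R/\Z)^2$ satisfies
\begin{equation}\label{eq:Weyl}
  \lim_{N\to\infty}\frac1N\sum_{n=1}^N w(n\alpha,n\beta)
  =\int_0^1\!\!\int_0^1 w(s,t)\,ds\,dt.
\end{equation}
(Sum a geometric series when $w$ is a character, then use the density of
trigonometric polynomials.)

\subsection{Two observations}
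The first observation is due to Goldman~\cite{Goldman97}; we recall its
proof.

\begin{observation}\label{obs:circle}
  For every curve $\gamma$ and every $x\in X$, there is a continuous map
  $c\colon\R/\Z\to X$ such that
  $\tau_\gamma^nx=c(n\theta_\gamma(x))$ for all $n\in\Z$.
\end{observation}
\begin{proof}
  Let $x=[\rho]$. In suitable standard generators
  $a_1,b_1,\ldots,a_g,b_g$ with $a_1=\gamma$, the twist $\tau_\gamma$
  multiplies $\rho(b_1)$ on the right by $A=\rho(a_1)^{\pm1}$ and leaves
  the images of the other generators unchanged. We have
  $A=Z(\theta_\gamma(x))$ for some morphism $Z\colon\R/\Z\to\SU_2$
  conjugate to $t\mapsto\mathrm{diag}(e^{2i\pi t},e^{-2i\pi t})$. Since
  $Z(t)$ commutes with $\rho(a_1)$, replacing $\rho(b_1)$ by
  $\rho(b_1)Z(t)$ preserves the image of $a_1b_1a_1^{-1}b_1^{-1}$, and so
  gives a representation. Let $c(t)$ be its class.
\end{proof}

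The second uses the familiar device of testing a unitary trace identity
on Teichm\"uller space; compare~\cite{Andersen}. The statement also
follows from the submersion property in~\cite{MarcheWolff}, which we do
not use.

\begin{observation}\label{obs:indep}
  If $\gamma$ and $\delta$ are distinct curves, then $\theta_\gamma(x)$
  and $\theta_\delta(x)$ are independent for almost every $x\in X$.
\end{observation}
\begin{proof}
  There are countably many pairs $(p,q)\neq(0,0)$, so we may fix one,
  and by symmetry assume $q\neq0$. Wherever
  $p\theta_\gamma+q\theta_\delta\in\Z$, the function
  $\tr\rho(\gamma^p)-\tr\rho(\delta^q)$ vanishes. By $(*)$, we only need
  one representation into $\SL_2(\C)$ at which it does not.

  Choose a hyperbolic metric on $\Sigma_g$ whose geodesic lengths satisfy
  $|p|\,\ell(\gamma)<\ell(\delta)$. Such a metric exists: if the curves
  are disjoint, their lengths are two Fenchel--Nielsen coordinates, and
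  if they cross, the collar lemma forces $\ell(\delta)\to\infty$ as
  $\ell(\gamma)\to0$ (see~\cite[Chapters~10 and~13]{FarbMargalit}). Its
  holonomy has even Euler class, so it lifts to a representation $\rho$
  into $\SL_2(\R)$, and
  \[
    |\tr\rho(\gamma^p)|=2\cosh\frac{p\,\ell(\gamma)}2
    <2\cosh\frac{q\,\ell(\delta)}2=|\tr\rho(\delta^q)|.\qedhere
  \]
\end{proof}

\subsection{The proof}
The next lemma reduces Theorem~\ref{thm:main} to Goldman's theorem.

\begin{lemma}\label{lem:key}
  Let $\gamma$ and $\delta$ be distinct curves, and let $f\in L^1(X)$.
  If $f\circ\tau_\gamma^n=f\circ\tau_\delta^n$ for all $n\geqslant1$,
  then $f\circ\tau_\gamma=f$.
\end{lemma}
\begin{proof}
  For $h\in L^1(X)$, put
  \[
    D_N(h)=\frac1N\sum_{n=1}^N\Bigl(
    \|h\circ\tau_\gamma^{n+1}-h\circ\tau_\delta^n\|
    -\|h\circ\tau_\gamma^{n}-h\circ\tau_\delta^n\|\Bigr).
  \]
  As the twists preserve the measure, the hypothesis gives
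  $D_N(f)=\|f\circ\tau_\gamma-f\|$ for every $N$. It therefore suffices
  to prove that $D_N(h)\to0$ for all $h\in L^1(X)$. Since
  $|D_N(h)-D_N(h')|\leqslant4\|h-h'\|$ for every $N$, we may assume by
  density that $h$ is continuous.

  Let $x\in X$ be such that $\alpha=\theta_\gamma(x)$ and
  $\beta=\theta_\delta(x)$ are independent.
  Observation~\ref{obs:circle} provides continuous functions $u,v$ on
  $\R/\Z$ with $h(\tau_\gamma^nx)=u(n\alpha)$ and
  $h(\tau_\delta^nx)=v(n\beta)$ for all $n$. Now $D_N(h)$ is an integral
  over $X$, whose integrand at $x$ is
  \[
    \frac1N\sum_{n=1}^N\Bigl(
    |u(n\alpha+\alpha)-v(n\beta)|-|u(n\alpha)-v(n\beta)|\Bigr).
  \]
  By~\eqref{eq:Weyl}, this converges to
  \[
    \int_0^1\!\!\int_0^1|u(s+\alpha)-v(t)|\,ds\,dt
    -\int_0^1\!\!\int_0^1|u(s)-v(t)|\,ds\,dt=0.
  \]
  By Observation~\ref{obs:indep}, the integrand thus tends to $0$ almost
  everywhere. It is bounded by $2\sup|h|$, so $D_N(h)\to0$ by dominated
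  convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $V\subset L^1(X)$ be the space of $\Gamma$-invariant functions.
  Because $\Gamma$ is normal, $\Mod(\Sigma_g)$ preserves $V$ and acts on
  it through $\Mod(\Sigma_g)/\Gamma$. Because $\Gamma$ is not central,
  some $\varphi\in\Gamma$ fails to commute with the twist along some
  curve $\gamma$, so that $\delta=\varphi(\gamma)$ differs
  from~$\gamma$.

  The twists $\tau_\gamma$ and
  $\tau_\delta=\varphi\tau_\gamma\varphi^{-1}$ agree modulo $\Gamma$, so
  every $f\in V$ satisfies the hypothesis of Lemma~\ref{lem:key}. Hence
  $\tau_\gamma$ acts trivially on $V$. So do its conjugates, and they
  generate $\Mod(\Sigma_g)$. By Goldman's theorem, $V$ consists of the
  constants, that is, $\Gamma$ acts ergodically.

  Lastly, let $(U_i)$ be a countable basis of non-empty open sets of $X$.
  Each $\Gamma\cdot U_i$ is invariant and has positive measure, hence
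  full measure. So almost every point belongs to
  $\bigcap_i\Gamma\cdot U_i$, and the orbit of such a point meets
  every~$U_i$.
\end{proof}

\end{document}
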